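\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[utf8]{inputenc}
\advance\hoffset by -0.5truein

\def\CC{\mathbb C}
\def\dd{\mathfrak d}
\def\g{\mathfrak g}
\def\rr{\mathfrak r}
\def\pp{\mathfrak p}
\def\kk{\mathfrak k}
\def\mm{\mathfrak m}
\def\OO{\mathcal O}
\def\LL{\mathcal L}
\def\JJ{\mathcal J}
\def\HH{\mathrm H}
\def\hotimes{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cur}{Cur}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title[Simple finite Lie pseudo-superalgebras]{Simple finite Lie pseudo-superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

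\begin{document}

\begin{abstract}
We classify simple finite Lie pseudo-superalgebras over the enveloping algebra of an arbitrary
finite-dimensional complex Lie algebra~$\dd$. This includes simple finite Lie conformal superalgebras
in any number of variables. We show that they correspond bijectively to simple linearly compact
Lie superalgebras with a regular action of a subalgebra of~$\dd$. Next, we find normal forms of the
regular actions for all series and all exceptional superalgebras.
Besides the characters, symplectic forms and contact forms known from the even case,
the answer involves higher cohomology classes of Lie algebras and homomorphisms into~$\mathfrak{sl}_2$.
\end{abstract}

\maketitle

\section{Introduction}

Hamiltonian operators that depend linearly on the fields were studied by Gelfand and Dorfman \cite{GD}
and by Balinskii and Novikov \cite{BN}. For one space variable, such an operator is a Lie conformal
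algebra structure on a free module of finite rank over $\CC[\partial]$. Anticommuting fields lead to
conformal superalgebras. Operators of the first order give the quadratic Lie conformal superalgebras,
which are equivalent to Gelfand--Dorfman superalgebras \cite{Xu}. Kolesnikov, Kozlov, and Panasenko \cite{KKP}
constructed finite faithful representations for those of them that come from finite-dimensional special
Gelfand--Dorfman superalgebras, in particular from Novikov superalgebras.

For several space variables, the corresponding structures are the Lie pseudoalgebras of Bakalov, D'Andrea,
and Kac \cite{BDK}. Here $\CC[\partial]$ is replaced by $H=U(\dd)$, where $\dd$ is a finite-dimensional Lie algebra.
The first question of the structure theory is to find the simple objects that are finitely generated over~$H$.
The answer is known in three cases. For $\dd=0$, it is Kac's list of simple Lie superalgebras \cite{K77}.
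For $\dim\dd=1$, it was obtained by D'Andrea and Kac \cite{DK} in the even case and by Fattori and Kac \cite{FK}
in general. For arbitrary $\dd$ and purely even pseudoalgebras, it is the main result of \cite{BDK}.
For superalgebras in several variables, examples related to exceptional Lie superalgebras
were constructed by Cantarini, Caselli, and Kac \cite{CCK}, but no classification seems to have been known.

In this paper we give the classification for every~$\dd$.
In Section~\ref{sec:Duality}, we establish a duality between simple finite Lie pseudo-superalgebras and simple
differential Lie supercoalgebras. In Section~\ref{sec:Compact}, we deduce that the isomorphism classes of
the former are in bijection with the triples $(\dd',S,\pi)$, taken up to isomorphism of $(S,\pi)$.
Here $\dd'\subseteq\dd$ is a subalgebra, $S$ is a simple linearly compact Lie superalgebra, and $\pi$ is
a regular action of $\dd'$ on~$S$ (Theorem~\ref{thm:Main}).
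In Section~\ref{sec:Actions}, we find normal forms of all regular actions (Theorem~\ref{thm:List}).

The list is much longer than in the known cases. It contains the series of odd symplectic and odd contact type
and all five exceptional types. The parameters are also of a new kind. For example, the pseudoalgebras of
type $SHO$ depend on cohomology classes of $\dd'$ in every second degree, and those of type $E(3|8)$ depend on a class
in $\HH^3(\dd',\CC)$. The list is exhaustive and all its entries occur. Different values of the parameters
may give isomorphic objects, as proportional contact forms do. Theorem~\ref{thm:Main} gives the exact
criterion for this, but we do not tabulate these coincidences.

The plan of passing to a linearly compact algebra and applying the Cartan--Guillemin theorem comes from
\cite{DK,BDK,FK}, and we use Kac's classification \cite{K98} as an input. The duality between pseudoalgebras and
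coalgebras is due to Beilinson and Drinfeld \cite{BD}, and its second half is a form of the reconstruction functor of \cite{BDK}.
The form of it proved here removes the need to compute central extensions or to reconstruct the pseudoalgebras one
by one. For the type $SHO$ we use Khudaverdian's description of semidensities by differential forms \cite{Kh}.

\section{Pseudoalgebras and differential coalgebras}\label{sec:Duality}

The ground field is $\CC$. All spaces, submodules, and ideals are $\mathbb Z_2$-graded, and the sign rule
is understood in tensor products. Let $\dd$ be an ordinary finite-dimensional Lie algebra.
Denote by $\Delta$ the coproduct of $H=U(\dd)$ and by $H_0\subset H_1\subset\dots$ its standard filtration.

The algebra $H$ is a Noetherian domain, so it has a skew field of fractions, and finitely generated $H$-modules
have a rank. A finitely generated torsion-free module embeds into a free one.
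The tensor product over $\CC$ of a free module and an arbitrary module is free relative to the diagonal action.
In particular, $H\otimes H$ is a free right $H$-module via~$\Delta$. Moreover, for every left module $N$ the space
$(H\otimes H)\otimes_H N$ is free over each of the two copies of $H$ acting from the left.

\begin{definition}[\cite{BDK}]
A {\em Lie pseudo-superalgebra} is a left $H$-module $L$ with an even $H\otimes H$-linear map
$L\otimes L\to (H\otimes H)\otimes_H L$, $a\otimes b\mapsto [a*b]$, such that
\begin{gather*}
[b*a]=-(-1)^{|a||b|}\sigma_{12}[a*b],\\
[a*[b*c]]-(-1)^{|a||b|}\sigma_{12}[b*[a*c]]=[[a*b]*c].
\end{gather*}
Here $\sigma_{12}$ permutes the first two factors $H$, and for $[a*b]=\sum_i F_i\otimes_H e_i$ one puts
\[
[[a*b]*c]=\sum_i (F_i\otimes 1)(\Delta\otimes\mathrm{id})[e_i*c],\quad
[c*[a*b]]=\sum_i (1\otimes F_i)(\mathrm{id}\otimes\Delta)[c*e_i].
\]
\end{definition}

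We say that $L$ is {\em finite} if it is finitely generated over~$H$.
A submodule $I$ is an ideal if $[I*L]\subseteq (H\otimes H)\otimes_H I$, and $L$ is {\em simple} if its bracket is nonzero
and it has no ideals except $0$ and~$L$.
Denote by $L^{(1)}$ the smallest submodule such that $[L*L]\subseteq (H\otimes H)\otimes_H L^{(1)}$.

\begin{example}
If $\dd=\CC\partial$ then Lie pseudo-superalgebras are Lie conformal superalgebras.
If $\dd'\subseteq\dd$ is a subalgebra and $L$ is a Lie pseudo-superalgebra over $H'=U(\dd')$, then the bracket
of $L$ extends by $H\otimes H$-linearity to $\Cur_{H'}^H L=H\otimes_{H'}L$. The result is called a {\em current}
pseudo-superalgebra.
\end{example}

\begin{definition}
An {\em $H$-coalgebra} is a right $H$-module $M$ with an $H$-linear map $\delta:M\to M\otimes M$
that turns $M$ into a Lie supercoalgebra.
\end{definition}

A {\em subcoalgebra} of $M$ is an $H$-submodule $N$ such that $\delta(N)\subseteq N\otimes N$. We say that $M$ is {\em simple} if
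$\delta\ne0$ and $M$ has no subcoalgebras except $0$ and~$M$. Denote by $M^{(1)}$ the smallest submodule such that
$\delta(M)\subseteq M^{(1)}\otimes M^{(1)}$.

For a left (right) module $N$, let $N^\vee$ be the right (left) module $\Hom_H(N,H)$.
A pairing $\langle\cdot,\cdot\rangle:L\times M\to H$, left $H$-linear in $L$ and right $H$-linear in $M$, is called
{\em invariant} if
\begin{equation}\label{eq:Inv}
\langle [a*b],\mu\rangle=(a\otimes b)(\delta\mu)\in H\otimes H,\quad a,b\in L,\ \mu\in M.
\end{equation}
On the left we put $\langle F\otimes_H e,\mu\rangle=F\Delta(\langle e,\mu\rangle)$, and on the right
$a$ and $b$ are considered as maps $M\to H$.

\begin{lemma}\label{lem:Dual}
If $L$ is a finite Lie pseudo-superalgebra, then \eqref{eq:Inv} defines an $H$-coalgebra structure on $M=L^\vee$.
If $M$ is a finitely generated $H$-coalgebra, then \eqref{eq:Inv} defines a finite Lie pseudo-superalgebra structure on $L=M^\vee$.
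\end{lemma}

\begin{proof}
The modules are finitely presented, and $H^{\otimes n}$ is free over~$H$. Hence
\[
\Hom_{H^{\otimes n}}(L^{\otimes n},H^{\otimes n})=(L^\vee)^{\otimes n},\quad
\Hom_H(M,H^{\otimes n})=H^{\otimes n}\otimes_H M^\vee .
\]
For $n=2$ this shows that either side of \eqref{eq:Inv} defines the other one, with the required linearity.
Applying \eqref{eq:Inv} twice, we get
\begin{align*}
\langle [[a*b]*c],\mu\rangle&=(a\otimes b\otimes c)(\delta\otimes \mathrm{id})\delta\mu,\\
\langle [a*[b*c]],\mu\rangle&=(a\otimes b\otimes c)(\mathrm{id}\otimes\delta)\delta\mu .
\end{align*}
So the identifications for $n=2,3$ turn the skew-symmetry and the Jacobi identity into the coalgebra axioms, and conversely.
\end{proof}

\begin{lemma}\label{lem:Torsion}
Let $L$ and $M$ be finitely generated.
\begin{enumerate}
\item The torsion of $L$ is a central ideal. If $K\subseteq L$ is a subalgebra and $L/K$ is a torsion module, then $L^{(1)}\subseteq K$.
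\item The torsion of $M$ is a subcoalgebra. If $M$ is torsion-free, $N\subseteq M$ is a subcoalgebra, and $M/N$ is a torsion module,
then $M^{(1)}\subseteq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a\in L$ and a submodule $K$, the map
\[
L\to (H\otimes H)\otimes_H(L/K),\quad b\mapsto [a*b],
\]
is linear relative to the second copy of $H$, and its target is free. Taking $K=0$, we see that the torsion is central.
Now let $K$ be a subalgebra with torsion quotient. For $a\in K$ the map vanishes on $K$, hence on~$L$.
By skew-symmetry it vanishes on $K$ for every $a\in L$, hence on $L$ again.

(2) Let $T$ be the torsion of~$M$. The module $M\otimes(M/T)$ is torsion-free, so $\delta(T)\subseteq M\otimes T$.
By skew-symmetry, $\delta(T)\subseteq T\otimes T$.
If $M$ is torsion-free then so is $M\otimes(M/N)$. The map $M\to M\otimes (M/N)$ induced by $\delta$ vanishes on $N$, so it is zero.
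Thus $\delta(M)\subseteq N\otimes N$.
\end{proof}

\begin{proposition}\label{prop:Duality}
The maps $L\mapsto (L^\vee)^{(1)}$ and $M\mapsto (M^\vee)^{(1)}$ are mutually inverse bijections between the isomorphism
classes of simple finite Lie pseudo-superalgebras and those of simple finitely generated $H$-coalgebras of positive rank.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Torsion}, the simple objects on both sides are torsion-free.

Consider a nondegenerate invariant pairing between finitely generated $L$ and~$M$.
A submodule of either one has zero annihilator if and only if it has full rank.
If $N\subseteq M$ is a subcoalgebra then $N^\perp$ is an ideal. Indeed, $\langle[a*b],N\rangle=0$ for $a\in N^\perp$,
and the generators of $N$ embed $L/N^\perp$ into a free module.
If $I\subseteq L$ is an ideal then $I^\perp$ is a subcoalgebra. Indeed, for $\mu\in I^\perp$ the tensor $\delta\mu$ is annihilated
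by $I\otimes L$, so it lies in $I^\perp\otimes M$ and hence in $I^\perp\otimes I^\perp$.
Also, the bracket of $L$ is zero if and only if $\delta=0$.

Let $L$ be simple and $M=L^\vee$. Every nonzero subcoalgebra of $M$ has zero annihilator, so it has full rank
and contains $M^{(1)}$ by Lemma~\ref{lem:Torsion}. In particular, $M^{(1)}\ne0$ has full rank.
Thus it is nondegenerately paired with $L$, and its cobracket is nonzero. So $M^{(1)}$ is simple.

Let $M$ be simple of positive rank and $L=M^\vee$. The ideal $L^{(1)}\ne 0$ has zero annihilator, so it is nondegenerately
paired with~$M$. Therefore its bracket is nonzero, and every nonzero ideal of $L^{(1)}$ has full rank.
Such an ideal is a subalgebra of $L$ with torsion quotient, so it contains $L^{(1)}$. Hence $L^{(1)}$ is simple.

In both cases we obtain simple $L$ and $M$ with a nondegenerate invariant pairing. For such a pair, $L=L^{(1)}$ is a subalgebra of
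full rank in $M^\vee$, so $L=(M^\vee)^{(1)}$. Likewise, $M=M^{(1)}$ is a subcoalgebra of full rank in $L^\vee$, so $M=(L^\vee)^{(1)}$.
\end{proof}

\section{Linearly compact superalgebras}\label{sec:Compact}

The dual space of an $H$-coalgebra $M$ is a linearly compact Lie superalgebra $\LL$ on which $\dd$ acts by continuous
even derivations. Conversely, the continuous dual $\LL^*$ of such a superalgebra is an $H$-coalgebra.
Subcoalgebras of $M$ are the annihilators of closed $\dd$-invariant ideals of~$\LL$.
We say that $\LL$ is {\em $\dd$-simple} if $M$ is simple.

Let $\OO(m|n)=\CC[[x_1,\dots,x_m]]\otimes\Lambda(\xi_1,\dots,\xi_n)$, let $\mm$ be its maximal ideal,
and let $W(m|n)$ be the Lie superalgebra of its continuous derivations.
We write $W_m$, $S_m$, $H_m$, $K_m$ for Cartan's Lie algebras of formal vector fields. The algebras $CS_m$ and $CH_m$ consist of
the fields that multiply the volume form, respectively the symplectic form, by a constant.
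For a simple linearly compact Lie superalgebra $S$, let $\g=\g(S)$ be the Lie algebra of its continuous {\em even} derivations.
We need two known theorems.

\begin{theorem}[{\cite[Theorem~6.3, Proposition~6.1]{K98}, \cite{CK1,CK2}}]\label{thm:Kac}
Every infinite-dimensional simple linearly compact Lie superalgebra $S$ is isomorphic to one of
\begin{gather*}
W(m|n),\quad S(m|n),\quad H(m|n)\ (m\text{ even}),\quad K(m|n)\ (m\text{ odd}),\\
HO(m|m),\quad SHO(m|m),\quad KO(m|m+1),\quad SKO(m|m+1;\beta),\\
\widetilde{SHO}(m|m)\ (m\text{ even}),\quad \widetilde{SKO}(m|m+1)\ (m\text{ odd}),\\
E(1|6),\quad E(3|6),\quad E(3|8),\quad E(4|4),\quad E(5|10).
\end{gather*}
Here $m\ge1$, the symbols $S$, $SHO$, $SKO$ stand for the simple derived algebras, and we take $m\ge2$ for $HO$ and $SKO$,
$m\ge3$ for $SHO$, $\widetilde{SHO}$, and $\widetilde{SKO}$, and $m+n\ge2$, $(m,n)\ne(1,1)$ for $S(m|n)$.

Each of them is a transitive subalgebra of $W(m|n)$, where $(m|n)$ is the pair in its name. The image of $S_{\bar0}$
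in $W_m$ contains one of $W_m$, $S_m$ $(m\geq 2)$, $H_m$, $K_m$.
The algebra $\g$ is the even part of the normalizer of $S$ in $W(m|n)$, except for
$S=S(1|2)$, $SKO(2|3;1)$, $SHO(3|3)$. In these three cases $\g$ is spanned by the even part of the normalizer and a copy
of $\mathfrak{sl}_2$ commuting with $S_{\bar0}$, and $S+\g$ is a transitive subalgebra of $W(m|n')$ for some~$n'$.
\end{theorem}

\begin{theorem}[{\cite{Gu}, \cite[Section~2]{FK}}]\label{thm:CG}
A non-abelian minimal closed ideal of a linearly compact Lie superalgebra is isomorphic to $S\hotimes\OO(r|s)$, where $S$ is a simple
linearly compact Lie superalgebra. Moreover,
\[
\Der\big(S\hotimes\OO(r|s)\big)=(\Der S)\hotimes\OO(r|s)+1\otimes W(r|s).
\]
\end{theorem}

By Theorem~\ref{thm:Kac}, every $a\in\g$ is a vector field with a value $a(0)\in\CC^m$ at the origin.
For a finite-dimensional $S$ we put $m=0$.

\begin{definition}
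An action $\pi:\dd\to\g(S)$ is {\em regular} if the map $\dd\to\CC^m$, $a\mapsto\pi(a)(0)$, is bijective.
\end{definition}

\begin{lemma}\label{lem:Regular}
An action of $\dd$ on a simple linearly compact Lie superalgebra $S$ is regular if and only if
the $H$-module $M=S^*$ is finitely generated and has positive rank.
\end{lemma}

\begin{proof}
If $\dim S<\infty$ then both conditions mean $\dd=0$. Otherwise, let $W=W(m|n)$ contain $S+\g$ as in Theorem~\ref{thm:Kac}.
Denote by $M_p\subset M$ the annihilator of $S\cap\mm^pW$. These finite-dimensional spaces exhaust~$M$.
The $p$-jets of each of Cartan's algebras have dimension of order $p^m$, so
\begin{equation}\label{eq:Growth}
\dim M_p\ge\varepsilon p^m\quad\text{for some }\varepsilon>0\text{ and all large }p.
\end{equation}
An element $a\in\g$ maps $M_p$ into $M_{p+1}$ and acts on $\gr M$ as the constant field $a(0)$. All constant even fields occur
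in this way, since $S$ is transitive. Hence $\gr M$ is a module over $P=\CC[\partial/\partial x_1,\dots,\partial/\partial x_m]$.
It is a quotient of $\gr W^*$, so it is finitely generated.

If the action is regular then $\gr H=P$. So $M$ is finitely generated and $M_p$ is a good filtration.
For a torsion module we would have $\dim M_p=O(p^{m-1})$, contrary to~\eqref{eq:Growth}.

Conversely, suppose $M=M_pH$ has positive rank, and put $G_j=M_pH_j$. Let $r\le m$ be the rank of the map $\dd\to\CC^m$.
Its kernel is a subalgebra preserving $M_p$, so the Poincar\'e--Birkhoff--Witt theorem gives $\dim G_j=O(j^r)$.
As $M$ contains a nonzero free submodule, $\dim\dd\le r$. Thus the map is injective.

Choose $c$ such that $\delta(M_p)\subseteq G_c\otimes G_c$. Since $\delta$ is $H$-linear,
$\delta(G_j)\subseteq G_{j+c}\otimes G_{j+c}$. This means that every element of $S$ maps $G_j$ into $G_{j+c}$.
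Take $D_1,\dots,D_m\in S_{\bar0}$ whose values form a basis of $\CC^m$, and take $q$ such that $\gr M$ is generated over $P$
in degrees at most~$q$. Then $M_{q+j}$ is obtained from $M_q$ by polynomials of degree at most $j$ in the~$D_i$.
If $M_q\subseteq G_{c'}$ then $M_{q+j}\subseteq G_{c'+cj}$ for all~$j$. Now \eqref{eq:Growth} gives $r=m$.
\end{proof}

Suppose a subalgebra $\dd'\subseteq\dd$ acts on $S$, and let $H'=U(\dd')$. The coinduced module $\Hom_{H'}(H,S)$ is a linearly
compact Lie superalgebra, with the bracket defined by means of~$\Delta$. An element $a\in\dd$ acts on it as the derivation
$(a\varphi)(h)=\varphi(ha)$. Its continuous dual is $S^*\otimes_{H'}H$.

\begin{lemma}\label{lem:Coind}
The $\dd$-simple linearly compact Lie superalgebras are exactly the superalgebras $\LL=\Hom_{H'}(H,S)$ with simple~$S$.
The subalgebra $\dd'$ is determined by $\LL$, and so is $S$ with its $\dd'$-action, up to isomorphism.
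\end{lemma}

\begin{proof}
Let $\LL=\Hom_{H'}(H,S)$, and let $\JJ_p$ be the ideal of maps vanishing on $H_{p-1}$. The associated graded superalgebra is
$S\otimes\CC[t_1,\dots,t_r]$, where $r=\dim\dd/\dd'$.
Suppose a closed ideal $I$ is not contained in $\JJ_1$. Then it maps onto $\LL/\JJ_1=S$. Since $[S,S]$ is dense in $S$, we get
$\JJ_p\subseteq I+\JJ_{p+1}$ for all $p$, and $I=\LL$ by linear compactness.
So $\JJ_1$ is the largest proper closed ideal. It contains no nonzero $\dd$-invariant subspace, because
$\varphi(h)=(h\varphi)(1)$. Thus $\LL$ is $\dd$-simple. Finally, $\dd'$ is the stabilizer of $\JJ_1$ and $S=\LL/\JJ_1$.

Conversely, a $\dd$-simple $\LL$ is a non-abelian minimal closed ideal in $\dd\ltimes\LL$.
By Theorem~\ref{thm:CG}, $\LL=S\hotimes\OO(r|s)$. Even derivations of $\OO(r|s)$ preserve the ideal generated by its odd part,
so $s=0$. Let $\dd'$ consist of the elements of $\dd$ whose images in $W_r$ vanish at the origin.
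Then $\dd'$ preserves $S\hotimes\mm$ and acts on~$S$. The map
\[
\LL\to\Hom_{H'}(H,S),\quad y\mapsto\big(h\mapsto hy \bmod S\hotimes\mm\big),
\]
is a nonzero continuous $\dd$-equivariant homomorphism, so it is injective. It sends $S\hotimes\mm^p$ into $\JJ_p$.
On the associated graded spaces it is the restriction of $S$-valued polynomials from $\CC^r$ to the subspace $\dd/\dd'$.
This restriction is surjective, hence so is the map.
\end{proof}

For a regular action $\pi$ of $\dd$ on $S$, put
\[
L(S,\pi)=\Hom_H(S^*,H)^{(1)}.
\]
By Lemma~\ref{lem:Regular} and Proposition~\ref{prop:Duality}, this is a simple finite Lie pseudo-superalgebra over~$H$.
We call it {\em primitive} of type~$S$.

\begin{theorem}\label{thm:Main}
The simple finite Lie pseudo-superalgebras over $H=U(\dd)$ are exactly
\[
\Cur_{H'}^H L(S,\pi),\quad H'=U(\dd'),
\]
where $\dd'\subseteq\dd$ is a subalgebra, $S$ is a simple linearly compact Lie superalgebra, and $\pi$ is a regular action of $\dd'$ on~$S$.
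Two of them are isomorphic if and only if the subalgebras $\dd'$ coincide and there is a $\dd'$-equivariant continuous isomorphism
between the superalgebras~$S$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Duality}, we have to list the simple finitely generated $H$-coalgebras of positive rank.
By Lemma~\ref{lem:Coind}, the simple $H$-coalgebras are $M=S^*\otimes_{H'}H$, and $M$ determines the triple $(\dd',S,\pi)$ in the
sense stated. The algebra $H$ is free over $H'$. Hence $M$ is finitely generated if and only if $S^*$ is, and in this case their ranks agree.
By Lemma~\ref{lem:Regular}, the triples we need are those with regular~$\pi$. For them,
\[
M^\vee=\Hom_{H'}(S^*,H)=\Cur_{H'}^H\Hom_{H'}(S^*,H'),
\]
and so $(M^\vee)^{(1)}=\Cur_{H'}^H L(S,\pi)$.
\end{proof}

\section{Regular actions}\label{sec:Actions}

It remains to describe the primitive pseudo-superalgebras, that is, the regular actions up to conjugacy by automorphisms of~$S$.
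Let $m=\dim\dd$. For $m=0$ we get the simple finite-dimensional Lie superalgebras \cite{K77}.
For $m=1$ we get the conformal superalgebras $W_n$, $S_{n,a}$, $\tilde S_n$, $K_n$ $(n\ne4)$, $K_4'$, and $CK_6$ of \cite{FK}.
From now on, $m\ge2$.

If $y\in\g$ vanishes at the origin then it preserves the filtration of $S$ by subspaces of finite codimension, so $\exp y$ is an automorphism of~$S$.
All conjugations below are products of such exponentials.

Put $\OO=\OO(m|0)$. For a character $\psi$ of $\dd$, write $\HH^k(\dd,\psi)$ for the cohomology with coefficients in the
corresponding one-dimensional module. A $\dd$-module is {\em acyclic} if its higher cohomology vanishes.

Suppose $\dd$ acts regularly on $\OO$, that is, its values at the origin fill $\CC^m$.
A {\em tensor module} is a free $\OO$-module $T$ of finite rank with an action of $\dd$ satisfying the Leibniz rule.
The map
\begin{equation}\label{eq:Taylor}
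T\to\Hom(H,T/\mm T),\quad t\mapsto(h\mapsto ht\bmod \mm T),
\end{equation}
is bijective, since it is bijective on the associated graded spaces. So tensor modules are acyclic, and an invariant element of $T$
is determined by its value at the origin, which may be arbitrary.

Let $\Omega^k_\psi$ be the module of differential $k$-forms with the action $\alpha\mapsto L_a\alpha+\psi(a)\alpha$,
where $L_a$ is the Lie derivative. Let $Z^k_\psi$ be its submodule of closed forms, and put $Z^{-1}_\psi=0$.
By Cartan's formula, evaluation at the origin identifies the invariants of the de Rham complex $\Omega^\bullet_\psi$ with the cochain
complex of $\dd$ with coefficients in $\psi$, up to the sign of the differential.
By the Poincar\'e lemma, $\Omega^k_\psi\to\Omega^{k+1}_\psi\to\dots$ is an acyclic resolution of $Z^k_\psi$. Therefore,
\begin{equation}\label{eq:Closed}
\HH^i(\dd,Z^k_\psi)=\HH^{k+i}(\dd,\psi),\quad i\ge1,\ k\ge0.
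\end{equation}

The first two claims of the next lemma restate the even case, cf.\ \cite[Section~8]{BDK}.

\begin{lemma}\label{lem:Even}
\begin{enumerate}
\item There is one conjugacy class of regular actions $\dd\to W_m$. It has a representative with values in~$S_m$.
\item Up to conjugacy, regular actions with values in $CS_m$, $CH_m$, and $K_m$ are defined, respectively, by a character
$\kappa=\Div|_\dd$, by a character $\chi$ together with a nondegenerate $2$-cocycle $\omega$ with coefficients in $\chi$,
and by a form $\theta\in\dd^*$ such that $\theta\wedge(d\theta)^{(m-1)/2}\ne0$. All such data occur.
\item Let $\kk$ be a finite-dimensional Lie algebra. Every lifting of a regular action $\dd\to W_m$ to $W_m\ltimes(\OO\otimes\kk)$
is conjugate to the trivial lifting by an element of $\exp(\mm\otimes\kk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T=\OO$, the map \eqref{eq:Taylor} is an isomorphism of algebras $\OO\simeq H^*$. So there is only one regular action, up to a change of coordinates.
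An action with values in $CS_m$, $CH_m$, or $K_m$ is this action together with a volume form or a symplectic form that is
invariant up to a character, or with an invariant contact distribution. These are described by their values at the origin, as stated.
Conversely, each such structure is standard in suitable coordinates by the Darboux theorem.
Two actions with the same data differ by an automorphism of the standard structure. The groups of these automorphisms are connected,
so they are generated by exponentials. Taking $\kappa=0$ gives the last claim of~(1).

A basis of $\dd$ is an $\OO$-basis of $W_m$. Hence a lifting in (3) is a flat $\kk$-valued connection on the formal disc,
and such a connection is gauge trivial.
\end{proof}

\begin{lemma}\label{lem:Lift}
Let $\rr=\rr_1\supseteq\dots\supseteq\rr_{l+1}=0$ be closed ideals of $\g$ consisting of fields that vanish at the origin, and let
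$[\rr,\rr_i]\subseteq\rr_{i+1}$. Let $\pi^0:\dd\to\g/\rr$ be a homomorphism such that all $\dd$-modules $\rr_i/\rr_{i+1}$ are acyclic,
except possibly for one module~$T$. Suppose that $\pi^0$ lifts to $\g$ or that $\HH^2(\dd,T)=0$.
Then every element of $\HH^1(\dd,T)$ defines a lifting of $\pi^0$ to $\g$ up to conjugacy by $\exp\rr$, and all liftings arise in this way.
\end{lemma}

\begin{proof}
The obstruction to lifting a homomorphism from $\g/\rr_i$ to $\g/\rr_{i+1}$ lies in $\HH^2(\dd,\rr_i/\rr_{i+1})$.
If it vanishes, the liftings modulo $\exp\rr_i$ form an affine space over $\HH^1(\dd,\rr_i/\rr_{i+1})$.
So at every acyclic step the lifting exists and is unique up to conjugacy. At the step $T$ the obstruction vanishes by assumption.
Fix one lifting at this step as the origin of the affine space.
\end{proof}

Let $\Phi$ be the derivation that multiplies a vector field by its degree in the odd variables, where $\deg x_i=0$.
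For $SKO(m|m+1;\beta)$, put $\gamma=m(1+\beta)/2$. We call $\gamma$ {\em resonant} if it is an even integer and $2\le\gamma\le m$.

\begin{lemma}\label{lem:Structure}
For $m\ge2$, the algebra $\g$ has a chain of ideals as in Lemma~\ref{lem:Lift} such that $\g/\rr=\pp\ltimes(\OO\otimes\kk)$,
with $\pp$ and $\kk$ given in the table below. For every regular action with values in $\pp$, the quotients $\rr_i/\rr_{i+1}$ are acyclic,
apart from twists of the modules in the last column. The projection $\g\to\g/\rr$ splits over $\pp$, except possibly for $E(3|8)$.
\end{lemma}

\begin{center}\small
\begin{tabular}{l|l|l|l}
$S$ & $\pp$ & $\kk$ & other quotients\\ \hline
$W(m|n)$ & $W_m$ & $\mathfrak{gl}_n$ & \\
$S(m|0)$, $E(5|10)$ & $CS_m$ & $0$ & \\
$S(m|n)$, $n\ge1$ & $W_m\oplus\CC\Phi$ & $\mathfrak{sl}_n$ & $Z^{m-1}$ if $n$ is even\\
$H(m|n)$ & $CH_m$ & $\mathfrak{so}_n$ & \\
$K(m|n)$ & $K_m$ & $\mathfrak{so}_n$ & \\
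$HO(m|m)$ & $W_m\oplus\CC\Phi$ & $0$ & \\
$SHO(3|3)$ & $CS_3\oplus\mathfrak{sl}_2$ & $0$ & \\
$SHO(m|m)$, $m\ge4$ & $CS_m\oplus\CC\Phi$ & $0$ & $Z^{m-j-1}$, $j$ even, $0<j<m$\\
$\widetilde{SHO}(m|m)$ & $CS_m$ & $0$ & $Z^{m-j-1}$, $j$ even, $0<j<m$\\
$KO(m|m+1)$ & $W_m$ & $\CC$ & \\
$SKO(2|3;1)$ & $W_2\oplus\mathfrak{sl}_2$ & $0$ & \\
$SKO$, $\gamma=0$ & $CS_m$ & $\CC$ & \\
$SKO$, the other cases & $W_m\oplus\CC\Phi$ & $0$ & $Z^{m-\gamma}\oplus Z^{m-\gamma-1}$ if $\gamma$ is resonant\\
$\widetilde{SKO}(m|m+1)$, $E(4|4)$ & $W_m$ & $0$ & \\
$E(3|6)$ & $W_3$ & $\mathfrak{sl}_2$ & \\
$E(3|8)$ & $W_3$ & $\mathfrak{sl}_2$ & $Z^2$
\end{tabular}
\end{center}

\begin{proof}
We use the standard realizations \cite{K98,CK1}. For the series, the normalizer of $S$ consists of the fields that multiply the defining
volume and symplectic forms by constants and preserve the defining contact distribution.
Except for the types $H$, $K$, and $E$, the algebra $\g$ is graded by the degree in odd variables. We write $\g=\g^0\oplus\g^2\oplus\dots$
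and put $\rr_i=\bigoplus_{j\ge2i}\g^j$. When $\pp$ contains $W_m$, we may assume by Lemma~\ref{lem:Even} that the image of $\dd$ in $W_m$ lies in~$S_m$.

{\em Types $W$ and $S$.} For $W(m|n)$, all $\g^j$ are tensor modules and $\g^0=W_m\ltimes(\OO\otimes\mathfrak{gl}_n)$.
For $S(m|n)$, the algebra $\g$ consists of the even fields with constant divergence. Let $n\ge1$. A field $X\in W_m$ lifts to $\g^0$ as
$X+\frac1n(\Div X)\Phi$. For $0<j<n$, the coefficients of the $\partial/\partial x_i$ in an element of $\g^j$ are arbitrary,
and the elements with zero such coefficients form a tensor module. So $\g^j$ is an extension of tensor modules.
If $n$ is even then $\g^n=\xi_1\cdots\xi_nS_m\simeq Z^{m-1}$.

{\em Types $H$ and $K$.} The even fields are given by even generating functions in $\OO(m|n)$. For $H(m|n)$ these are taken modulo constants,
and the Euler field is added. The functions of degree $0$ and $2$ in the $\xi_i$ give $\pp$ and $\OO\otimes\mathfrak{so}_n$.
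Let $\rr_i$ consist of the functions of degree at least $2i+2$. The quotients are tensor modules.

{\em Types $HO$ and $SHO$.} Identify $\OO(m|m)$ with the space of multivector fields, equipped with the Schouten bracket.
For $HO(m|m)$ we have $\g^0=W_m\oplus\CC\Phi$, and $\g^j$ is the tensor module of $(j+1)$-vector fields.
For $SHO(m|m)$, $m\ge4$, one imposes the condition $\Div f\in\CC$ on the multivector field~$f$. Hence $\g^0=CS_m\oplus\CC\Phi$,
and contraction with the volume form identifies $\g^j$ with $Z^{m-j-1}$.
For $\widetilde{SHO}(m|m)$, the volume form is multiplied by $1-2\xi_1\cdots\xi_m$.
Fields of positive degree annihilate $\xi_1\cdots\xi_m$, and $X+c\Phi$ multiplies it by $mc-\Div X$.
So $\rr$ is the same as for $SHO(m|m)$, and $\g^0=\{X+c\Phi\mid \Div X=mc\}\simeq CS_m$.

{\em Types $KO$ and $SKO$.} Let $\tau=\xi_{m+1}$, and choose coordinates in which the odd contact form is $d\tau+\sum_i\xi_i\,dx_i$, up to normalization.
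An element of degree $j$ has a generating function $f+\tau g$, where $f$ is a $(j+1)$-vector field and $g$ is a $j$-vector field.
For $KO$ they are arbitrary, and $\g^0=W_m\ltimes\OO$, where $g\in\OO$ corresponds to $2g\Phi$.
In these coordinates, the equations of $SKO(m|m+1;\beta)$ read
\[
\Div f+2(j-\gamma)g=0,\quad \Div g=0.
\]
For the normalizer, the first expression may be any constant when $j=0$. This gives $\g^0$ as in the table.
For $j\ne0,\gamma$, the field $f$ is arbitrary and determines $g$, so $\g^j$ is a tensor module.
For $j=\gamma>0$, the fields $f$ and $g$ are independent and divergence-free, so $\g^j\simeq Z^{m-\gamma-1}\oplus Z^{m-\gamma}$ as a module over~$S_m$.
For $\widetilde{SKO}$ we have $\gamma=m+1$, and the volume form is multiplied by $1+\xi_1\cdots\xi_m\tau$.
The even solutions of the above equations annihilate this factor, while $\Phi$ does not. So only the summand $\CC\Phi$ disappears.

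{\em The remaining cases.} The even parts of the simple superalgebras $SKO(2|3;1)$ and $SHO(3|3)$ are $W_2$ and $S_3$, so the claim follows from Theorem~\ref{thm:Kac}.
The even parts of $E(4|4)$, $E(5|10)$, and $E(3|6)$ are $W_4$, $S_5$, and $W_3\ltimes(\OO\otimes\mathfrak{sl}_2)$.
The even part of $E(3|8)$ is an extension of the last algebra by the abelian ideal $Z^2$ \cite{ChK,CK1}.
All even derivations of these four superalgebras are inner, apart from the grading derivation of $E(5|10)$, which extends $S_5$ to $CS_5$ \cite{K98,CK1}.
\end{proof}

For the types $SHO$ and $\widetilde{SHO}$ there are several non-acyclic quotients, so Lemma~\ref{lem:Lift} does not apply.
The next lemma shows that there are still no obstructions.

\begin{lemma}\label{lem:SHO}
Let $S=SHO(m|m)$ or $\widetilde{SHO}(m|m)$, $m\ge4$. Let $\pi^0(a)=a+\chi(a)\Phi$ be a regular action with values in $\g^0$,
where $\Div a=\kappa(a)$. Then every element of
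\begin{equation}\label{eq:SHO}
\bigoplus_{0<j<m,\ j\text{ even}}\HH^{m-j}(\dd,\,j\chi-\kappa)
\end{equation}
defines a lifting of $\pi^0$ to $\g$ up to conjugacy by $\exp\rr$, and all liftings arise in this way.
\end{lemma}

\begin{proof}
Let $\tilde\rr\supseteq\rr$ be the Lie algebra of all multivector fields of odd degree at least $3$.
It acts on differential forms by the operators $L_f=d\iota_f+\iota_fd$, with the usual signs.
Extend this action to $\g^0\ltimes\tilde\rr$, letting $\Phi$ act on $\Omega^{m-j}$ as multiplication by~$j$.
Let $v$ be the standard volume form. Since $L_fv=d(\iota_fv)$, the subalgebra $\g=\g^0\ltimes\rr$ is the stabilizer of the line $\CC v$.

The map $f\mapsto\iota_fv$ is a bijection from $(j+1)$-vector fields onto $\Omega^{m-j-1}$.
By induction on $j$ and the Poincar\'e lemma, the orbit of $v$ under the unipotent group $\tilde R=\exp\tilde\rr$ consists of all forms
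\[
\sigma=v+\sum_{0<j<m,\ j\text{ even}}\sigma_j,\quad \sigma_j\in Z^{m-j}.
\]
The stabilizer of $v$ in $\tilde R$ is $\exp\rr$.

The homogeneous components of $\tilde\rr$ are tensor modules. By the argument of Lemma~\ref{lem:Lift}, every lifting of $\pi^0$ to
$\g^0\ltimes\tilde\rr$ has the form $\pi=u\pi^0u^{-1}$ with $u\in\tilde R$. The form $\sigma=u^{-1}v$ determines $u$ up to a left factor from $\exp\rr$.
The lifting $\pi$ takes values in $\g$ if and only if $\pi^0(a)\sigma=\kappa(a)\sigma$ for all $a\in\dd$.
This means that every $\sigma_j$ is an invariant element of $Z^{m-j}_{j\chi-\kappa}$, that is, a cocycle of~$\dd$.
So every collection of cocycles defines a lifting, and all liftings arise in this way.

It remains to see that only the cohomology classes matter.
An invariant form in $\Omega^{m-j-1}_{j\chi-\kappa}$ is equal to $\iota_fv$, where $f\in\tilde\rr$ commutes with $\pi^0(\dd)$.
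Replacing $u$ by $u\exp(-f)$ does not change~$\pi$. It adds $d(\iota_fv)$ to $\sigma_j$ and keeps $\sigma_i$ for $i<j$.
It changes $\sigma_i$ for $i>j$ by coboundaries, because $L_f\alpha=d(\iota_f\alpha)$ for closed~$\alpha$.
By induction on $j$, cohomologous collections define conjugate liftings.
\end{proof}

\begin{theorem}\label{thm:List}
Let $\dim\dd=m\ge2$. Every primitive Lie pseudo-superalgebra over $U(\dd)$ is isomorphic to $L(S,\pi)$, where $S$ and the data defining $\pi$
are listed below. Conversely, all these data define simple finite Lie pseudo-superalgebras. Here $\chi$ and $\kappa$ denote characters of~$\dd$.
\begin{enumerate}
\item $W(m|n)$, $KO(m|m+1)$, $\widetilde{SKO}(m|m+1)$, $E(3|6)$, $E(4|4)$: no data, the action is unique.
\item $S(m|n)$ with $n=0$ or $n$ odd, $HO(m|m)$, $SKO(m|m+1;\beta)$ with non-resonant $\gamma$, $E(5|10)$: one character.
\item $H(m|n)$: a character $\chi$ and a nondegenerate $2$-cocycle with coefficients in~$\chi$.
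\item $K(m|n)$: a contact form $\theta\in\dd^*$.
\item $S(m|n)$ with even $n\ge2$: a character $\chi$ and a class in $\HH^m(\dd,n\chi)$.
\item $SKO(m|m+1;\beta)$ with $m\ge3$ and resonant $\gamma$: a character $\chi$ and a class in
\[
\HH^{m-\gamma+1}(\dd,\gamma\chi)\oplus\HH^{m-\gamma}(\dd,\gamma\chi),
\]
where the second summand is omitted for $\gamma=m$.
\item $SHO(m|m)$ with $m\ge4$: characters $\chi$, $\kappa$ and an element of \eqref{eq:SHO}.
\item $\widetilde{SHO}(m|m)$: the same data with $\kappa=m\chi$.
\item $SKO(2|3;1)$: a homomorphism $\dd\to\mathfrak{sl}_2$.
\item $SHO(3|3)$: a character and a homomorphism $\dd\to\mathfrak{sl}_2$.
\item $E(3|8)$: a class in $\HH^3(\dd,\CC)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Kac}, the superalgebra $S$ is one of those in Lemma~\ref{lem:Structure}.
Let $\pi$ be a regular action and $\pi^0$ its image in $\g/\rr=\pp\ltimes(\OO\otimes\kk)$.
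By Lemma~\ref{lem:Even}, after a conjugation $\pi^0$ takes values in $\pp$ and is defined by the data of that lemma.
If $\pp$ has a summand $\CC\Phi$ or $\mathfrak{sl}_2$, we must add a character $\chi$ or a homomorphism $\dd\to\mathfrak{sl}_2$.
The conjugating elements are products of exponentials of fields vanishing at the origin, so they lift to automorphisms of~$S$.

If the last column of the table is empty then $\pi^0$ has a unique lifting up to conjugacy, by Lemma~\ref{lem:Lift}.
This gives (1)--(4), (9), and (10).
In the cases (5) and (6), we have $\pi^0(a)=a+\chi(a)\Phi$ with $\Div a=0$. The only quotient that may fail to be acyclic is $Z^{m-1}_{n\chi}$, respectively
$Z^{m-\gamma}_{\gamma\chi}\oplus Z^{m-\gamma-1}_{\gamma\chi}$. It remains to apply Lemma~\ref{lem:Lift} and \eqref{eq:Closed}.
The cases (7) and (8) follow from Lemma~\ref{lem:SHO}.
For $E(3|8)$, the formula \eqref{eq:Closed} gives $\HH^2(\dd,Z^2)=\HH^4(\dd,\CC)=0$ and $\HH^1(\dd,Z^2)=\HH^3(\dd,\CC)$.
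So Lemma~\ref{lem:Lift} applies again.

Conversely, the same lemmas produce a homomorphism $\dd\to\g$ from each collection of data. It is regular, since $\rr$ vanishes at the origin.
\end{proof}

Theorems \ref{thm:Main} and \ref{thm:List}, together with the known cases $m\le1$, describe all simple finite Lie pseudo-superalgebras.
For $n=0$, the types $W$, $S$, $H$, $K$ give back the four series of \cite{BDK}.

\begin{corollary}
Every simple linearly compact Lie superalgebra is the type of a primitive Lie pseudo-superalgebra.
\end{corollary}

\begin{proof}
For $K(m|n)$ with $m\ge3$, take the Heisenberg algebra as~$\dd$. In the other cases with $m\geq2$, take $\dd$ abelian.
For $m=1$, any even derivation with nonzero value at the origin defines a regular action. For $m=0$, take $\dd=0$.
\end{proof}

\begin{corollary}
Let $\dd$ be abelian, so that $H=\CC[\partial_1,\dots,\partial_N]$. Every simple finite Lie conformal superalgebra in $N$ variables is a current
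superalgebra over a primitive one, attached to a unique subspace $\dd'\subseteq\dd$. If $\dim\dd'\ge2$ then the primitive superalgebra
belongs to the list of Theorem~\ref{thm:List} with the type $K(m|n)$ omitted. In this list, $\HH^k(\dd',\psi)$ is equal to
$\Lambda^k(\dd')^*$ for $\psi=0$ and vanishes for $\psi\ne0$.
\end{corollary}

\begin{proof}
An abelian Lie algebra of dimension at least $3$ has no contact forms. The differential of its cochain complex with coefficients in $\psi$
is exterior multiplication by~$\psi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDK}
B. Bakalov, A. D'Andrea, V. G. Kac,
Theory of finite pseudoalgebras,
Adv. Math. {\bf 162} (2001) 1--140.

\bibitem{BN}
A. A. Balinskii, S. P. Novikov,
Poisson brackets of hydrodynamic type, Frobenius algebras and Lie algebras,
Sov. Math. Dokl. {\bf 32} (1985) 228--231.

\bibitem{BD}
A. Beilinson, V. Drinfeld,
Chiral Algebras,
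Amer. Math. Soc. Colloq. Publ. {\bf 51}, Providence, 2004.

\bibitem{CCK}
N. Cantarini, F. Caselli, V. G. Kac,
Lie conformal superalgebras and duality of modules over linearly compact Lie superalgebras,
Adv. Math. {\bf 378} (2021) 107523.

\bibitem{CK1}
N. Cantarini, V. G. Kac,
Infinite-dimensional primitive linearly compact Lie superalgebras,
Adv. Math. {\bf 207} (2006) 328--419.

\bibitem{CK2}
N. Cantarini, V. G. Kac,
Automorphisms and forms of simple infinite-dimensional linearly compact Lie superalgebras,
Int. J. Geom. Methods Mod. Phys. {\bf 3} (2006) 845--867.

\bibitem{ChK}
S.-J. Cheng, V. G. Kac,
Structure of some $\mathbb Z$-graded Lie superalgebras of vector fields,
Transform. Groups {\bf 4} (1999) 219--272.

\bibitem{DK}
A. D'Andrea, V. G. Kac,
Structure theory of finite conformal algebras,
Sel. Math., New Ser. {\bf 4} (1998) 377--418.

\bibitem{FK}
D. Fattori, V. G. Kac,
Classification of finite simple Lie conformal superalgebras,
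J. Algebra {\bf 258} (2002) 23--59.

\bibitem{GD}
I. M. Gelfand, I. Ya. Dorfman,
Hamiltonian operators and algebraic structures related to them,
Funct. Anal. Appl. {\bf 13} (1979) 248--262.

\bibitem{Gu}
V. Guillemin,
A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras,
J. Differential Geom. {\bf 2} (1968) 313--345.

\bibitem{K77}
V. G. Kac,
Lie superalgebras,
Adv. Math. {\bf 26} (1977) 8--96.

\bibitem{K98}
V. G. Kac,
Classification of infinite-dimensional simple linearly compact Lie superalgebras,
Adv. Math. {\bf 139} (1998) 1--55.

\bibitem{Kh}
H. M. Khudaverdian,
Semidensities on odd symplectic supermanifolds,
Comm. Math. Phys. {\bf 247} (2004) 353--390.

\bibitem{KKP}
P. S. Kolesnikov, R. A. Kozlov, A. S. Panasenko,
Quadratic Lie conformal superalgebras related to Novikov superalgebras,
J. Noncommut. Geom. {\bf 15} (2021) 1485--1500.

\bibitem{Xu}
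X. Xu,
Quadratic conformal superalgebras,
J. Algebra {\bf 231} (2000) 1--38.

\end{thebibliography}
\end{document}
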